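# The scaling limit of minimizing curves in a Brownian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the small-scale cut-off can be removed in the critical variational problem of Otto, Palmieri and Wagner. After subtraction of a multiple of $\ln L$, the optimal energy per unit length converges to a non-degenerate random variable, and the rescaled minimizer converges uniformly. The limits are functions of the underlying white noise. Up to an additive constant in the energy, they are the same for the semi-discrete and the polygonal cut-off. We also obtain a limit law for the associated supremum of Gaussians.

## 1. Introduction

### The model

Let $W(x,\cdot)$ be independent two-sided Brownian motions. Otto, Palmieri and Wagner [OPW] study the minimizer $h_*$ of
$$E(h)=\frac12\sum_{x=1}^L(h(x)-h(x-1))^2-\sum_{x=1}^{L-1}W(x,h(x)),\qquad h(0)=h(L)=0 .$$

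We realize all system sizes on one probability space. Let $\xi$ be white noise on $\mathbb R^2\ni(t,y)$. For a bounded function $\varphi$ on an interval $I$, let $\chi_\varphi=1_{t\in I}(1_{y<\varphi(t)}-1_{y<0})$.

A *scheme* consists of a mesh $1/N$ and a type, *step* or *linear*. A *path* on an interval with endpoints in $\frac1N\mathbb Z$ is a continuous function $g$ that is affine between consecutive mesh points. Put $\hat g(t)=g(\hat t)$, where $\hat t=\lfloor Nt\rfloor/N$ for the step type and $\hat t=t$ for the linear type. Define
$$W(g)=\xi(\chi_{\hat g}),\qquad D(g)=\frac12\int g'^2,\qquad S=W-D .$$
For mesh $1/L$ and paths on $[0,1]$ with zero boundary values, set
$$A_L=\max S,\qquad h_L=\operatorname{argmax}S,\qquad W_L^*=\max\{W(g):D(g)\le1\}.$$
For the step type, $(A_L,h_L)$ has the law of $(-L^{-1}\min E,\ L^{-1}h_*(L\,\cdot))$. The linear type is the model of Otto and Palmieri [OP].

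### Previous results

* For the step type and dyadic $L$, [OPW] shows that each dyadic scale of $h_L$ carries Dirichlet energy $O(1)$ and that the laws of $h_L$ are tight. It also shows that, for some $\alpha\in(0,\infty)$,
$$A_L/\ln L\to\alpha,\qquad D(h_L)/\ln L\to\alpha/3,\qquad W^*_L/\ln^{3/4}L\to4(\alpha/3)^{3/4}.$$
* Dembin, Elboim and Peled [DEP, Theorem 1.2], building on [DEHP], prove for the step type and even $L\ge4$ that, for all $x>0$,
$$ce^{-Cx^{3/2}}\le\mathbb P(|A_L-\mathbb EA_L|\ge x)\le Ce^{-cx^{3/2}},\qquad ce^{-Cx^3}\le\mathbb P(\sup|h_L|\ge x)\le Ce^{-cx^3}.$$
* The sharpest asymptotic result is [OP, Theorem 1]: for the linear type, $A_L=a^*\ln L+O(1)$ with a constant $a^*$. It is applied to a random isoperimetric problem in [COP].

Otto and Palmieri remark that their bound suggests a renormalization that removes the cut-off, and they leave this open. We carry it out.

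### New results

Throughout, $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm, with $p\ge1$. The constants $c,C>0$ are universal. In particular they do not depend on $p$ or on the scheme.

**Theorem 1.** There are constants $\beta_{\rm step},\beta_{\rm lin}$, a centered random variable $\mathcal A$ and a random $h_\infty\in C[0,1]$, both measurable functions of $\xi$, with the following properties. For either type, with the corresponding $\beta$, and for all integers $L\ge3$,
$$\|A_L-\alpha\ln L-\beta-\mathcal A\|_p\le C(\ln\ln L)^{-c}\qquad(1\le p\le\ln L),$$
$$\mathbb E\sup|h_L-h_\infty|\le C(\ln\ln L)^{-c}.$$
Almost surely, $A_L-\alpha\ln L\to\beta+\mathcal A$ and $h_L\to h_\infty$ uniformly.

In particular $a^*=\alpha$, and $\mathbb E\min E=-\alpha L\ln L-\beta L+o(L)$. The bounds of [DEP] pass to the limit, so $\mathcal A$ and $h_\infty$ are non-degenerate and $\mathcal A$ is not Gaussian. We do not claim that the rate is optimal.

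The other two asymptotics of [OPW] are sharpened as follows.

**Theorem 2.** For either type, $D(h_L)=\frac\alpha3\ln L+O(\ln^{0.499}L)$ with probability tending to one, and
$$\Big(\frac\alpha3\ln L\Big)^{1/4}W_L^*-\frac{4\alpha}3\ln L\ \longrightarrow\ \beta+\mathcal A\quad\text{in law}.$$

### Method

We run two schemes in the same noise. Along a maximizer, the difference of their optimal actions is subadditive. A pigeonhole argument then gives a scale at which nearby blocks show almost the same difference.

By resampling finitely many Gaussian coordinates, we can force the maximizer through any pattern of the noise that is not too unlikely. Hence the difference must be almost deterministic at that scale. An entropy bound carries this to all larger scales.

The forcing step is inspired by the modification argument of van den Berg and Kesten [BK], and by Gwynne and Miller's uniqueness proof for the Liouville quantum gravity metric [GM]. Lemmas 1, 3 and 4 are variants of estimates in [DEHP, DEP, OPW, OP], and we prove them in the form needed. From those papers, the proofs use only the fact that $\alpha>0$.

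## 2. A priori estimates

Dividing $t$, $y$ and $S$ by the same factor preserves the model and rescales the mesh. Write $|\cdot|_2$ for the norm of $L^2(\mathbb R^2)$, so that $|\chi_\varphi-\chi_\psi|_2^2=\int|\varphi-\psi|$.

On the finite-dimensional space of paths on $I$, the field $W$ has a continuous version, and $\sup_g|W(g)|/(1+\sup|g|)$ has all moments. Hence the maximum $M_I(u)$ of $S$ over paths with boundary values $u=(u_0,u_1)$ is attained and is continuous in $u$. The maximum and the maximizers have all moments.

For fixed $u$ the maximizer is a.s. unique. Indeed, a continuous Gaussian process on a $\sigma$-compact metric space, all of whose increments have nonzero variance, a.s. has at most one maximizer [KP, Lemma 2.6].

Let $\ell_u$ be the affine function with boundary values $u$, and put $R_I(u)=M_I(u)-S(\ell_u)$. When $I$ and the scheme are understood, write $A(\xi)=M_I(0)$.

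For deterministic $\varphi$ and $\mu>0$, both
$$\xi^\varphi(t,y)=\xi(t,y+\varphi(t))\qquad\text{and}\qquad\xi^{[\mu]}(t,y)=\sqrt\mu\,\xi(t,\mu y)$$
are white noises. If $\varphi$ is a path vanishing on $\partial I$, substituting $g=\ell_u+\varphi+f$ gives
$$\max_{g|_{\partial I}=u}\Big[S(g)+\int g'\varphi'\Big]=A(\xi^{\hat\ell_u+\hat\varphi})+W(\ell_u+\varphi)-D(\ell_u)+D(\varphi).\tag{1}$$
Thus $R_I(u)=A(\xi^{\hat\ell_u})$, and its law does not depend on $u$. Also, every maximizer $h_u$ with boundary values $u$ satisfies
$$\int h_u'\varphi'\le A(\xi^{\hat\ell_u+\hat\varphi})-A(\xi^{\hat\ell_u})+W(\ell_u+\varphi)-W(\ell_u)+D(\varphi).\tag{2}$$

For $s<t$ in $I$, let $G_{s,t}$ vanish on $\partial I$ and have derivative $1_{[s,t]}-(t-s)/|I|$. Let $\varphi_{s,t}$ be the path that agrees with $G_{s,t}/\sqrt{t-s}$ at the mesh points. For paths $g$ with boundary values $u$,
$$\int(\varphi_{s,t}')^2\le1,\qquad\int g'\varphi_{s,t}'=\frac{(g-\ell_u)(t)-(g-\ell_u)(s)}{\sqrt{t-s}}.\tag{3}$$

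In the rest of this section $I=[0,1]$ unless stated otherwise, and $h$ is the maximizer for $u=0$. Let $\xi'$ be an independent copy of $\xi$, and let $\Pi$ be an orthogonal projection of finite rank in $L^2(\mathbb R^2)$. The Maurey–Pisier argument [P] gives
$$\|A-\mathbb E[A\mid\Pi\xi]\|_p\le\|A(\xi)-A(\Pi\xi+\Pi^\perp\xi')\|_p\le C\sqrt p\,\big\||\Pi^\perp\chi_{\hat h}|_2\big\|_p.\tag{4}$$
To see this, note that $\zeta_\theta=\Pi\xi+\Pi^\perp(\xi\cos\theta+\xi'\sin\theta)$ is a white noise independent of $\partial_\theta\zeta_\theta$. The map $\theta\mapsto A(\zeta_\theta)$ is Lipschitz, with derivative $\partial_\theta\zeta_\theta(\chi_{\hat h(\zeta_\theta)})$ almost everywhere. Given $\zeta_\theta$, this is a centered Gaussian with standard deviation $|\Pi^\perp\chi_{\hat h(\zeta_\theta)}|_2$. Integrating over $[0,\pi/2]$ gives (4).

**Lemma 1.** We have $\|A-\mathbb EA\|_p\le Cp^{2/3}$ and $\|h(t)-h(s)\|_p\le Cp^{1/3}|t-s|^{1/2}$.

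*Proof.* Let $H=\sup_{s<t}\|h(t)-h(s)\|_p/\sqrt{t-s}$, which is finite. By (4) with $\Pi=0$, $\|A-\mathbb EA\|_p\le C\sqrt{pH}$. By (2) with $u=0$ and $\varphi=\pm p^{1/3}\varphi_{s,t}$,
$$p^{1/3}H\le C(\sqrt{pH}+p^{2/3}).$$
Hence $H\le Cp^{1/3}$. ∎

For $1/\delta\in\mathbb N$, tile $[0,1]\times[-1/\delta,1/\delta]$ by $d=2\delta^{-3}$ squares of side $\delta$. Let $e_1,\dots,e_d$ be their $L^2$-normalized indicators, and let $\Pi_\delta$ be the projection onto their span.

**Lemma 2.**

(i) $\|A-\mathbb E[A\mid\Pi_\delta\xi]\|_p\le Cp^{5/6}\delta^{1/4}$.

(ii) Let $\tilde\xi=\xi^\varphi$ with $\sup|\varphi|\le r$, or $\tilde\xi=\xi^{[\mu]}$ with $|\mu-1|\le r\le\frac12$. Then $\|A(\tilde\xi)-A(\xi)\|_p\le Cp^{5/6}r^{1/24}$.

*Proof.* (i) Put $t_\delta=\delta\lfloor t/\delta\rfloor$. Let $q(t)$ be a point of $\delta\mathbb Z\cap[-1/\delta,1/\delta]$ nearest to $\hat h(t_\delta)$. Then $\chi_q$ is in the range of $\Pi_\delta$, so
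$$|\Pi_\delta^\perp\chi_{\hat h}|_2^2\le\int|\hat h-q|\le\int_0^1\big(|\hat h(t)-\hat h(t_\delta)|+\delta+\delta\hat h(t_\delta)^2\big)\,dt.$$
Since $t\mapsto\hat t$ is nondecreasing, $\int_0^1|\hat t-\widehat{t_\delta}|\,dt\le\delta$. By Lemma 1, the right side above has $L^p$ norm at most $Cp^{2/3}\delta^{1/2}$. So the right side of (4) is at most $Cp^{5/6}\delta^{1/4}$.

(ii) By Lemma 1 we may assume $r\le\frac12$. Consider the white noises $\zeta_1=\Pi_\delta\xi+\Pi_\delta^\perp\xi'$ and $\zeta_2=\Pi_\delta\tilde\xi+\Pi_\delta^\perp\xi'$. By the bound just proved, $A(\zeta_1)-A(\xi)$ and $A(\zeta_2)-A(\tilde\xi)$ have $L^p$ norm at most $Cp^{5/6}\delta^{1/4}$.

The change of variables moves each point of each square vertically by at most $r/\delta$. Hence $\mathbb E(\xi(e_i)-\tilde\xi(e_i))^2\le Cr\delta^{-2}$, and the Gaussian function $f=\zeta_1-\zeta_2$ satisfies $\mathbb E|f|_2^2\le Cr\delta^{-5}$. Moreover
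$$|A(\zeta_1)-A(\zeta_2)|\le|f|_2\max_i|\chi_{\hat h(\zeta_i)}|_2 ,$$
and the right side has $L^p$ norm at most $Cp^{2/3}(r\delta^{-5})^{1/2}$. Take $1/\delta=\lceil r^{-1/6}\rceil$. ∎

We use Kolmogorov's chaining bound in the following form.

**(K)** Let $F$ be a continuous field on a unit square, and let $0\le a\le1$. Suppose $\|F(u)-F(u')\|_p\le Cp^a|u-u'|^{1/24}$ for all $p$. Then the $\frac1{40}$-Hölder seminorm of $F$ has $L^p$ norm at most $Cp^a$. If also $\|F(u)\|_p\le Cp^a\kappa$ for all $u$ and $p$, where $\kappa\le1$, then $\|\sup|F|\|_p\le Cp^a\sqrt\kappa$.

The second assertion follows by chaining with the geometric mean of the two bounds on the increments.

**Lemma 3.** Let $Q\subset\mathbb R^2$ be a unit square.

(i) The $C^{1/40}(Q)$ norm of $R_I-\mathbb ER_I$ has $L^p$ norm at most $Cp^{5/6}$.

(ii) The supremum of $|(h_u-\ell_u)(t)-(h_u-\ell_u)(s)|$, over $u\in Q$ and all maximizers $h_u$, has $L^p$ norm at most $Cp\sqrt{|t-s|}$.

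(iii) $0\le\mathbb ER_{[0,2]}-2\mathbb ER_{[0,1]}\le C$.

*Proof.* Part (i) follows from Lemma 1, Lemma 2(ii) and (K).

For (ii), use (2) with $\varphi=\pm\varphi_{s,t}$. The two $A$-terms have the same mean. Apply (i) to the noises $\xi$ and $\xi^{\hat\varphi}$, and apply (K) to $W(\ell_u+\varphi)-W(\ell_u)$.

For (iii), let $g_w$ be the tent function of height $w$ on $[0,2]$. Then
$$R_{[0,2]}(0)-2\mathbb ER_{[0,1]}=\max_w\,[F(w)-w^2],$$
where $F(w)=R_{[0,1]}(0,w)+R_{[1,2]}(w,0)-2\mathbb ER_{[0,1]}+W(g_w)$. Taking $w=0$ gives the lower bound. By (i) and (K), $F_j=\sup_{j\le|w|\le j+1}|F(w)|$ satisfies $\|F_j\|_4\le C\sqrt{1+j}$. The maximum is at most $F_0+\sum_{j\ge1}F_j^4/j^6$, which has bounded mean. ∎

## 3. Sums along the maximizer

Now let $h$ be the maximizer with zero boundary values on $[0,L]$, where $L\in\mathbb N$, for any scheme. For a power of two $l\le L$, put
$$K=\lfloor L/l\rfloor,\qquad T_l=\{0,l,\dots,(K-1)l,L\}.$$
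These points cut $[0,L]$ into a family $\mathcal P_l$ of $K$ *blocks*. All blocks have length $l$ except the last, whose length lies in $[l,2l)$. We write $\operatorname{av}_I$ for the average over blocks.

Let $b^l=(l\lfloor h(t)/l\rfloor)_{t\in T_l}$, and let $b_I\in(l\mathbb Z)^2$ be its restriction to $\partial I$. For $v\in\mathbb R^2$ put $\sigma(v)=|v_1-v_0|/l$.

**Lemma 4.** Let $X_I(v)$, for $I\in\mathcal P_l$ and $v\in(l\mathbb Z)^2$, be random variables, possibly on an enlarged probability space. Suppose the families $X_I(\cdot)$ are independent for different $I$, and that $\psi_I(v)=\ln\mathbb Ee^{X_I(v)}$ is finite. Then
$$\Big\|\Big(\sum_I(X_I-\psi_I)(b_I)\Big)_+\Big\|_p\le C(K+p\sqrt K).$$
Moreover, $\|\operatorname{av}_I\sigma(b_I)\|_p\le C(\ln L+p)$.

*Proof.* For any sub-probability $\pi_l$ on $(l\mathbb Z)^{T_l}$,
$$\sum_I(X_I-\psi_I)(b_I)\le\ln\frac1{\pi_l(b^l)}+\ln_+\sum_v\pi_l(v)\exp\sum_I(X_I-\psi_I)(v|_{\partial I}).\tag{5}$$
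The sum over $v$ has mean at most one, so the last term has $L^p$ norm at most $p$. It therefore suffices to construct $\pi_l$ with
$$\kappa_l:=\|\ln\pi_l(b^l)\|_p\le C(K+p\sqrt K).$$

If $K=1$, take the point mass at zero. Otherwise suppose $\pi_{2l}$ is given. For $v\in(l\mathbb Z)^{T_l}$, let $v^\circ=(2l\lfloor v(t)/2l\rfloor)_{t\in T_{2l}}$, interpolated linearly. With $\theta>0$ to be chosen, set
$$\pi_l(v)=\pi_{2l}(v^\circ)\prod_{t\in T_l}\frac{1-e^{-\theta}}2\,e^{-\theta|v(t)-v^\circ(t)|/l}.$$
This is a sub-probability, and $(b^l)^\circ=b^{2l}$.

Let $h_{\ge l}$ interpolate $h$ linearly on $T_l$, and put $U_l=\sum_{t\in T_l}|h-h_{\ge2l}|(t)$. Each block of $\mathcal P_{2l}$ has at most two points of $T_l$ in its interior, and $h$ restricts to a maximizer on it. By Lemma 3(ii),
$$U_l/l\le C_0\sum_{I\in\mathcal P_{2l}}X_I(b^{2l}|_{\partial I}),$$
where $C_0$ is universal, $X_I$ depends only on the noise in $I\times\mathbb R$, and $\psi_I\le1$. So (5) at level $2l$ gives $\|U_l\|_p\le C_0l(K+\kappa_{2l}+p)$.

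Take $\theta=1/(4C_0)$. Since $|b^l-b^{2l}|\le|h-h_{\ge2l}|+2l$ on $T_l$, we obtain
$$\kappa_l\le\tfrac54\kappa_{2l}+C(K+p).$$
Iterating gives the required bound, because $5/4<\sqrt2$.

It follows that $\|U_l\|_p\le CL(1+p\sqrt{l/L})$. The total variation of $h_{\ge l}$ is at most $2\sum_{l'\ge l}U_{l'}$, where $l'$ runs over powers of two up to $L/2$. This proves the last assertion. ∎

Under the same independence assumption, two special cases are:
$$\|X_I(v)\|_p\le mp\ \text{ for all }I,v,p\quad\Longrightarrow\quad\operatorname{av}_I\mathbb E|X_I(b_I)|\le Cm,\tag{6}$$
$$\mathbb P(F_I(v))\le e^{-m}\ \text{ for all }I,v\quad\Longrightarrow\quad\operatorname{av}_I\mathbb P(F_I(b_I))\le C/m.\tag{7}$$
For (7), which concerns events $F_I(v)$, take $X_I=m1_{F_I}$.

## 4. Two schemes agree at some scale

Consider two schemes of arbitrary types in the same noise. The first has mesh $1$. The second has mesh $1/k$, and its quantities are marked by $\sharp$. All estimates are uniform in $k$.

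For $I$ with integer endpoints, put
$$\Delta_I(u)=M_I(u)-M_I^\sharp(u)=R_I(u)-R_I^\sharp(u)+\Gamma_I(u).$$
Here $\Gamma_I(u)=W(\ell_u)-W^\sharp(\ell_u)$ is a centered Gaussian with variance at most $|u_1-u_0|$. So the mean of $\Delta_I(u)$ depends only on $|I|$, and we write it as $|I|\,m(|I|)$.

For $I\in\mathcal P_l$ define
$$Y_I(v)=\frac1l\sup_{u\in v+[0,l]^2}|\Delta_I(u)-\mathbb E\Delta_I(u)|.$$
By Lemma 3(i) and (K), $Y_I(v)\le Y^0+|\Gamma_I(v)|/l$ with $\|Y^0\|_p\le Cp^{5/6}$. Thus $\mathbb E\exp(c(Y^0)^{6/5})\le2$. The inequalities of Young and Cauchy–Schwarz give
$$\ln\mathbb Ee^{\lambda Y_I(v)}\le C\lambda^6\big(1+\sigma(v)/l\big)\qquad(\lambda\ge1).\tag{8}$$

Write $\Delta_I(g)=\Delta_I(g|_{\partial I})$. Optimal actions are superadditive along every function and additive along their own maximizer. So if an interval $J$ is a union of blocks $I$, then
$$\Delta_J(h)\le\sum_{I\subset J}\Delta_I(h),\qquad\Delta_J(h^\sharp)\ge\sum_{I\subset J}\Delta_I(h^\sharp).\tag{9}$$
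In particular,
$$-l\sum_IY_I(b_I^\sharp)\le\Delta_{[0,L]}(0)-\sum_I|I|\,m(|I|)\le l\sum_IY_I(b_I).\tag{10}$$
Apply Lemma 4 to both schemes, using (8) with $\lambda=1$. If $l$ divides $L$, we get
$$\operatorname{av}_I\mathbb EY_I(b_I)+|m(L)-m(l)|\le C(1+l^{-1}\ln L).\tag{11}$$

The following proposition is the main step.

**Proposition 5.** For every integer $n\ge C$ there is $l=8^j$, with $n\le j<2n$, such that
$$\|Y_{[0,l]}(v)\|_p\le Cp\,(\ln n)^{-c}\qquad\text{for all }p\ge1\text{ and all }v\text{ with }\sigma(v)\le\sqrt l .$$
The scale $l$ may depend on the two schemes.

*Proof.* Fix the parameters
$$1/\eta=\lfloor(\ln n)^{1/500}\rfloor,\qquad\delta=\eta^8,\qquad\rho=\eta^{80},\qquad\tau=\eta^{240},\qquad B=\eta^{-30}.$$
For large $n$, $\eta$ is small and $8^{-n}$ is smaller than any fixed power of $\eta$.

**Step 1: choice of the scale.** Take $L=8^{2n}$, and put $x_I=\Delta_I(h)/|I|-m(L)$. The function $\Psi(x)=x+\sqrt{1+x^2}$ is positive, increasing and convex. By (11), the numbers
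$$\operatorname{av}_{I\in\mathcal P_{8^j}}\mathbb E\Psi(x_I),\qquad n\le j\le2n,$$
lie in $[0,C]$. By (9) and Jensen's inequality they are nonincreasing in $j$. Choose $j\in[n,2n)$ for which the decrease from $j$ to $j+1$ is at most $C/n$, and set $l=8^j$.

For the rest of the proof we divide all lengths and actions by $l$. The meshes are then at most $1/l$. We describe each block $J\in\mathcal P_{8l}$ in time coordinates in which
$$J=[0,8],\qquad I_1=[1,2],\qquad I_2=[5,6],\qquad\mathcal T=\{1,2,5,6\}.$$
By (9) and convexity,
$$\frac18\sum_{I\subset J}\Psi(x_I)-\Psi(x_J)\ge\frac18\Big[\Psi(x_{I_1})+\Psi(x_{I_2})-2\Psi\Big(\frac{x_{I_1}+x_{I_2}}2\Big)\Big].$$
Define the event
$$\mathcal B_J=\big\{|x_{I_1}-x_{I_2}|\ge\eta,\ \ |x_{I_1}|,|x_{I_2}|\le2/\eta\big\}.$$
Since $\Psi''\ge c\eta^3$ on $[-2/\eta,2/\eta]$, we conclude that
$$\operatorname{av}_J\mathbb P(\mathcal B_J)\le C\eta^{-5}/n.\tag{12}$$

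**Step 2: reduction to finitely many coordinates.** With $d=2\delta^{-3}$, define $\phi:\mathbb R^d\to\mathbb R$ by
$$\phi(\xi(e_1),\dots,\xi(e_d))=\mathbb E[\Delta_{[0,1]}(0)\mid\Pi_\delta\xi]-m(l).$$
Under the standard Gaussian measure $\gamma$, the function $\phi$ is centered. Lemma 1 gives $\|\phi\|_p\le Cp^{2/3}$.

Let $I$ be a unit block and $\ell$ an affine function with $|\ell'|\le2\sqrt l$. Let $Z_I(\ell)\in\mathbb R^d$ be the values of $\xi^\ell$ on the time-translates of $e_1,\dots,e_d$ to $I$. Put
$$\operatorname{err}_I(\ell)=\sup_u|\Delta_I(u)-m(l)-\phi(Z_I(\ell))|,$$
where each coordinate of $u$ ranges within distance $\rho$ of the corresponding value of $\ell$. Then
$$\|\operatorname{err}_I(\ell)\|_p\le Cp\,(\rho^{1/40}+l^{-1/48}+\delta^{1/4})\le Cp\eta^2.\tag{13}$$
The three terms arise as follows.

* The first bounds the oscillation in $u$, by Lemma 3(i) and (K).
* The second bounds $\Gamma_I$ and the cost of replacing $\xi^{\hat\ell}$ by $\xi^\ell$ in each scheme. This uses $|\hat\ell-\ell|\le2l^{-1/2}$ and Lemma 2(ii).
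* The third comes from Lemma 2(i) for the noise $\xi^\ell$.

By (13), there is a universal $c_1>0$ with $\mathbb P(\operatorname{err}_I(\ell)>\eta)\le e^{-3c_1/\eta}$. Let
$$\Sigma=\{(z_1,z_2)\in\mathbb R^{2d}:\ |\phi(z_1)-\phi(z_2)|\ge3\eta,\ \ |\phi(z_1)|,|\phi(z_2)|\le1/\eta\}.$$
We claim that
$$\gamma(\Sigma)\le e^{-c_1/\eta}.\tag{14}$$

The claim implies the proposition. Indeed, $\gamma(|\phi|>1/\eta)\le e^{-c/\eta}$, so Jensen's and Hölder's inequalities give
$$\|\phi\|_p\le\|\phi(z_1)-\phi(z_2)\|_p\le3\eta+Cp^{2/3}e^{-c/(p\eta)}\le Cp\eta^{1/3}.$$
By (13), $\|\Delta_I(u)-m(l)\|_p\le Cp\eta^{1/3}$ whenever $|u_1-u_0|\le2\sqrt l$. Then (K) gives $\|Y_I(v)\|_p\le Cp\eta^{1/6}$ for $\sigma(v)\le\sqrt l$.

From now on we suppose that (14) fails, and we contradict (12).

**Step 3: the modified noise.** Fix $J$ and $v\in(8\mathbb Z)^2$, and let $\ell_v$ be the affine function with values $v$ on $\partial J$. For $t\in\mathcal T$, let $O_t$ be the interval of length $\tau$ adjacent to $t$ and outside $I_1\cup I_2$. Put
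$$V(y)=(1-|y|/\rho)_+,\qquad f_v(s,y)=\frac1\tau\sum_{t\in\mathcal T}1_{O_t}(s)\,V'(y-\ell_v(s)).$$
Then $\nu:=|f_v|_2=\sqrt{8/(\tau\rho)}$. Up to a constant independent of $g$, the inner product $\langle f_v,\chi_{\hat g}\rangle$ equals
$$\mathcal V(g)=\frac1\tau\sum_{t\in\mathcal T}\int_{O_t}V(\hat g(s)-\ell_v(s))\,ds\in[0,4].$$

The vector
$$Z(v)=\big(\xi(f_v)/\nu,\ Z_{I_1}(\ell_v),\ Z_{I_2}(\ell_v)\big)$$
consists of the coordinates of $\xi$ along $2d+1$ orthonormal functions. Let $Z'$ be an independent standard Gaussian vector in $\mathbb R^{2d+1}$, with independent copies for different $J$. Let $\tilde\xi_v$ be $\xi$ with the coordinates $Z(v)$ replaced by $Z'$. Only the noise over this one block $J$ is changed. For each fixed $v$, $\tilde\xi_v$ is a white noise.

Define
$$\Sigma'=[10B\nu,\,10B\nu+1]\times\{z\in\Sigma:|z|\le d\}.$$
Since (14) fails and $\gamma(|z|>d)\le e^{-cd^2}$, the second factor has Gaussian measure at least $\frac12e^{-c_1/\eta}$. As $(B\nu)^2=8\eta^{-380}$,
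$$\gamma(\Sigma')\ge\exp(-\eta^{-400}).\tag{15}$$
Let $\mathbb P'$ be the law obtained by conditioning every copy of $Z'$ to lie in $\Sigma'$. This does not change the law of $\xi$.

**Step 4: a likely event.** In Steps 4 and 5, paths belong to the first scheme, are defined on the whole interval, and have zero boundary values. Put $\operatorname{gap}(g)=S(h)-S(g)$, computed in the original noise.

Let $\mathcal G_J$ be the event that the following four statements hold with $v=b_J$ and $\ell=\ell_v$.

* **(G1)** $|\ell'|\le\sqrt l$ and $|Z(v)|\le d$.
* **(G2)** In the noise $\tilde\xi_v$, we have $\operatorname{err}_{I_i}(\ell)\le\eta$ for $i=1,2$.
* **(G3)** Some path $g_0$ equals $\ell$ on $\mathcal T$ and has $\operatorname{gap}(g_0)\le B$.
* **(G4)** Every path $g$ satisfies
$$\frac1\tau\sum_{t\in\mathcal T}\int_{O_t}|\hat g(s)-\ell(s)-g(t)+\ell(t)|\,ds\le6\sqrt\tau\,(B+\operatorname{gap}(g)).$$

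We show that for large $n$,
$$\operatorname{av}_J\mathbb P'(\mathcal G_J)\ge\tfrac12.\tag{16}$$

*(G1).* Lemma 4 gives $\operatorname{av}_J\mathbb E|\ell'|\le Cn$, and (6) gives $\operatorname{av}_J\mathbb E|Z(b_J)|\le C\sqrt d$. By Markov's inequality, the average probability of failure tends to zero.

*(G2).* Fix $v$ with $|\ell_v'|\le\sqrt l$. The two errors depend only on the noise over $I_1\cup I_2$, so they do not depend on the first coordinate of $Z'$. Hence the $\mathbb P'$-probability of failure is at most
$$2e^{-3c_1/\eta}\cdot2e^{c_1/\eta}\le e^{-c_1/\eta}.$$
These families of events are independent for different $J$. By (7), the average probability that (G1) holds and (G2) fails is at most $C\eta$.

*(G3).* Let $g_0$ equal $h$ outside the interior of $J$, equal $\ell$ at times $1,\dots,7$, and be optimal on each unit block of $J$. Let $\bar g_0$ interpolate its values at $0,\dots,8$ linearly, and let $u=h|_{\partial J}$. Then
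$$\operatorname{gap}(g_0)=R_J(u)-\sum_{I\subset J}R_I(\bar g_0|_{\partial I})+W(\ell_u)-W(\bar g_0)+D(\bar g_0-\ell_u).$$
For fixed $v$, regard the right side as a function of $u\in v+[0,8]^2$. The function $\bar g_0-\ell_u$ and its slope are bounded. By Lemma 3(i), Lemma 3(iii) and (K), the supremum over $u$ has $L^p$ norm at most $Cp$. So (6) gives $\operatorname{av}_J\mathbb E\operatorname{gap}(g_0)\le C$, and the average probability of failure is at most $C/B$.

*(G4).* For $s<t$ in $J$, take $\varphi_{s,t}$ from (3) on the *whole* interval, and put
$$\Xi_{s,t}=\sum_\pm\max_g\Big[S(g)\pm\int g'\varphi_{s,t}'\Big]-2S(h)\ \ge0.$$
By (1), $\mathbb E\Xi_{s,t}=2D(\varphi_{s,t})\le1$. Testing one maximum with $g$ and the other with $h$ gives, for all paths $g$,
$$|(g-h)(t)-(g-h)(s)|\le\sqrt{t-s}\,(\operatorname{gap}(g)+\Xi_{s,t}).$$
Also, Lemma 3(ii), (6) and $|\ell_u'-\ell'|\le1$ give
$$\operatorname{av}_J\mathbb E|(h-\ell)(t)-(h-\ell)(s)|\le C\sqrt{t-s}.$$

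Apply these two bounds to the pairs of times $\hat s$ and $t$, where $s\in O_t$. Such times are at distance at most $2\tau$, and on (G1) we have $|\ell(\hat s)-\ell(s)|\le\sqrt\tau$. So on (G1), the left side in (G4) is at most $6\sqrt\tau(\operatorname{gap}(g)+\Xi_J)$. Here $\Xi_J\ge0$ does not depend on $g$, and $\operatorname{av}_J\mathbb E\Xi_J\le C$. The average probability that (G1) holds and (G4) fails is thus at most $C/B$. This proves (16).

**Step 5: the new maximizer follows the line.** Suppose that $\mathcal G_J$ holds and $Z'=(z_0,z_1,z_2)\in\Sigma'$. Let $v=b_J$ and $\ell=\ell_v$. In the noise $\tilde\xi_v$, the action is, up to an additive constant,
$$S(g)+\lambda\mathcal V(g)+\mathcal R(g),\qquad 9B\le\lambda\le11B,\qquad|\mathcal R(g)|\le B.$$
Here $\lambda=(z_0-\xi(f_v)/\nu)/\nu$. The term $\mathcal R$ comes from the other $2d$ coordinates. They change the noise by a function of $L^2$ norm at most $2d$, supported on a set of area $4/\delta$. Its $L^1$ norm is therefore at most $8\eta^{-28}\le B$.

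Let $\tilde h$ be the new maximizer. Comparison with $h$ gives $\operatorname{gap}(\tilde h)\le46B$. So by (G4), for $g\in\{\tilde h,g_0\}$,
$$\Big|\mathcal V(g)-\sum_{t\in\mathcal T}V(g(t)-\ell(t))\Big|\le CB\sqrt\tau/\rho\le0.1 .$$
Comparison with $g_0$ gives $\mathcal V(\tilde h)\ge\mathcal V(g_0)-3B/\lambda$. Hence
$$\sum_{t\in\mathcal T}V(\tilde h(t)-\ell(t))\ge3.8-\tfrac13>3.$$
All four terms must be positive. In other words, the noise $\tilde\xi_v$ lies in the event
$$\mathcal E_v=\{\text{the maximizer is at distance less than }\rho\text{ from }\ell_v\text{ at all times in }\mathcal T\}.$$

By (G2), in this noise $|\Delta_{I_i}(\tilde h)-m(l)-\phi(z_i)|\le\eta$ for $i=1,2$. We have $(z_1,z_2)\in\Sigma$, and $|m(l)-m(L)|\le C$ by (11). So $\tilde\xi_v$ also lies in $\mathcal B_J$.

The lines $\ell_v$ take integer values on $\mathcal T$, so the events $\mathcal E_v$ are disjoint for different $v$. Since each $\tilde\xi_v$ is a white noise under $\mathbb P$,
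$$\gamma(\Sigma')\,\mathbb P'(\mathcal G_J)\le\sum_v\mathbb P(\tilde\xi_v\in\mathcal B_J\cap\mathcal E_v)=\sum_v\mathbb P(\mathcal B_J\cap\mathcal E_v)\le\mathbb P(\mathcal B_J).$$
Average over $J$ and use (12), (15) and (16). This gives
$$\tfrac12\exp\big(-(\ln n)^{4/5}\big)\le C(\ln n)/n,$$
which is false for large $n$. This proves (14), and with it the proposition. ∎

## 5. Proof of Theorem 1

Put $\varepsilon_L=(\ln\ln L)^{-c}$, with $c$ from Proposition 5. We may assume that $L$ is large.

### From one scale to all scales

Return to the units at the start of Section 4. Apply Proposition 5 with $n=\lfloor\frac14\log_8L\rfloor$, so that $L^{1/4}/8\le l\le L^{1/2}$. Let $L'$ be an integer with $L\le L'\le\exp(L^{1/10})$. Consider the $K\ge\frac12\sqrt{L'}$ blocks $\mathcal P_l$ of $[0,L']$.

Take $\lambda=c'/\varepsilon_L$ with a small universal $c'$. Use Proposition 5 if $\sigma(v)\le\sqrt l$, and (8) otherwise. This gives
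$$\ln\mathbb Ee^{\lambda Y_I(v)}\le1+C\lambda^6\sigma(v)/\sqrt l,$$
with an additional term $C\lambda^6$ for the last block. For $p\le\ln L'$, Lemma 4 yields
$$\|\operatorname{av}_IY_I(b_I)\|_p\le\frac C\lambda\Big(1+\frac{\lambda^6\ln L'}{\sqrt l}+\frac{\lambda^6}K+\frac p{\sqrt K}\Big)\le C\varepsilon_L.$$
The same bound holds for $b^\sharp$.

By (11) with unit blocks, the length $l'$ of the last block satisfies $|m(l')-m(l)|\le C\ln L$. So (10) gives
$$\|\Delta_{[0,L']}(0)/L'-m(l)\|_p\le C\varepsilon_L.\tag{17}$$
In particular $|m(L')-m(L)|\le C\varepsilon_L$.

Iterate this along $L_0=L$, $L_{i+1}=\lfloor\exp(L_i^{1/10})\rfloor$. Since $\varepsilon_{L_{i+1}}\le\varepsilon_{L_i}/2$, the sequence $m(L)$ converges, with error at most $C\varepsilon_L$. Now take $L'=L$ in (17) and rescale to $[0,1]$. For each pair of types and each $k$, we obtain a constant $a_k$ such that
$$\|A^\sharp_{kL}-A_L-a_k\|_p\le C\varepsilon_L\qquad(p\le\ln L),\tag{18}$$
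uniformly in $k$.

### The energy

Take the two types equal. Then $a_k=\lim_L(\mathbb EA_{kL}-\mathbb EA_L)$, so $a_{kk'}=a_k+a_{k'}$. Concatenating paths shows that $L\mapsto L\,\mathbb EA_L$ is superadditive. Hence $k\mapsto ka_k$ is superadditive too.

Fix an integer $q\ge2$ and write $N=\sum_ic_iq^i$ in base $q$. Then
$$a_N\ge\frac1N\sum_ic_iq^i\,i\,a_q=a_q\log_qN+O_q(1).$$
Taking $N=k^j$ with $k\ge2$ and $j\to\infty$ gives $a_k/\ln k\ge a_q/\ln q$. By symmetry, $a_k=\alpha\ln k$ for some constant $\alpha$.

So (18) says that $\bar A_L=A_L-\alpha\ln L$ satisfies $\|\bar A_{kL}-\bar A_L\|_p\le C\varepsilon_L$. Comparing both $\bar A_L$ and $\bar A_{L'}$ with $\bar A_{LL'}$ shows that the sequence is Cauchy in every $L^p$. Write its limit as $\beta+\mathcal A$ with $\mathbb E\mathcal A=0$. Letting $k\to\infty$ gives the stated rate.

By (18) with $k=1$ and different types, $\alpha$ and $\mathcal A$ do not depend on the type. Thus $\alpha$ is the positive constant of [OPW].

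Markov's inequality with $p=\ln L$ gives
$$\mathbb P\big(|\bar A_L-\beta-\mathcal A|>e^5C\varepsilon_L\big)\le L^{-5}.$$
Almost sure convergence follows from the Borel–Cantelli lemma.

### The maximizer

For $\varphi=\mu G_{s,t}$ on $[0,1]$ with $|\mu|\le1$, define
$$\Phi_L(\varphi)=\max_g\Big[S(g)+\int g'\varphi'\Big]-A_L,$$
$$\Phi(\varphi)=\mathcal A(\xi^\varphi)-\mathcal A(\xi)+\xi(\chi_\varphi)+D(\varphi).$$
In $\Phi_L$ we may replace $\varphi$ by its interpolant $\varphi_L$ on the mesh. It satisfies $|\hat\varphi_L-\varphi|\le C/L$ and $|D(\varphi_L)-D(\varphi)|\le C/L$. Combine (1), Lemma 2(ii) and the energy estimate for the noises $\xi$ and $\xi^\varphi$. This gives
$$\|\Phi_L(\varphi)-\Phi(\varphi)\|_p\le C\varepsilon_L\qquad(p\le\ln L).\tag{19}$$
Testing with $g=h_L$ gives, for $\mu>0$,
$$-\Phi_L(-\mu G_{s,t})\le\mu\,(h_L(t)-h_L(s))\le\Phi_L(\mu G_{s,t}).\tag{20}$$

The variable $\Phi(\mu G_{0,t})+\Phi(-\mu G_{0,t})$ is nonnegative by (19) and (20). Its mean is $2D(\mu G_{0,t})\le\mu^2$. Hence, for $L'\ge L$ and any two types,
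$$\mathbb E|h_L(t)-h^\sharp_{L'}(t)|\le\mu+C\varepsilon_L/\mu.$$
Take $\mu=\sqrt{\varepsilon_L}$. By Lemma 1 and Kolmogorov's criterion, the $C^{1/4}$ norms of the maximizers have bounded mean. A grid of spacing about $\varepsilon_L^{2/5}$ therefore gives
$$\mathbb E\sup|h_L-h^\sharp_{L'}|\le C\varepsilon_L^{1/10}.$$
This produces a common limit $h_\infty$, with the stated rate.

It remains to prove almost sure convergence. By (19) with $p=\ln L$ and Borel–Cantelli, $\Phi_L(\varphi)\to\Phi(\varphi)$ a.s. for each fixed $\varphi$. By (20), $\limsup h_L(t)-\liminf h_L(t)$ has mean at most $\mu$ for every $\mu\in(0,1]$. So a.s. $h_L(t)$ converges for all rational $t$.

The probability bound $L^{-5}$ also allows a union bound over all mesh points $s<t$. Hence, a.s.,
$$\max_{s,t,\pm}|\Phi_L(\pm G_{s,t})-\Phi(\pm G_{s,t})|\to0.$$
Lemma 2(ii) passes to $\mathcal A$. So $(s,t)\mapsto\Phi(\pm G_{s,t})$ has a continuous version, which vanishes on the diagonal. By (20), the sequence $h_L$ is a.s. equicontinuous, and it therefore converges uniformly. ∎

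The limit retains the dynamic programming principle of the discrete problem.

**Corollary 6.** Let $I$ have rational endpoints, and let the mesh $1/L$ tend to zero along values for which these are mesh points. Then $M_I(u)-|I|(\alpha\ln L+\beta)$ converges in probability, locally uniformly in $u$, to a continuous field $\mathcal M_I(u)$. This field depends only on the noise in $I\times\mathbb R$, and not on the type. For rational $r<s<t$, almost surely,
$$\mathcal M_{[r,t]}(x,z)=\max_y\big[\mathcal M_{[r,s]}(x,y)+\mathcal M_{[s,t]}(y,z)\big].$$

*Proof.* Convergence for fixed $u$ follows from (1), Lemma 2(ii) and Theorem 1 rescaled to $I$. Lemma 3(i) and (K) make it locally uniform. The identity holds before the limit. It passes to the limit because the maximizing $y$ is tight, by Lemma 3(ii). ∎

## 6. Proof of Theorem 2

Put $\Lambda=\ln L$, $D_*=\alpha\Lambda/3$ and $s=\Lambda^{-0.501}$. Then
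$$s^2\Lambda\to0,\qquad s^{1/50-1}=o(s\Lambda).$$
Rescale the blocks of Section 3 to $[0,1]$, choosing $l$ so that $K$ is of order $\Lambda^2$. For a block $I$, let
$$f_I(\theta,u)=\frac1{|I|}\max_g\big[W(\ell_u+g)-W(\ell_u)-\theta D(g)\big],$$
where $g$ ranges over paths on $I$ that vanish on $\partial I$.

Replacing $g$ by $\mu g$, with $\mu=\theta^{-2/3}$, shows that
$$\theta^{1/3}|I|\,f_I(\theta,u)=A\big((\xi^{\hat\ell_u})^{[\mu]}\big)=A\big((\xi^{[\mu]})^{\hat\ell_u/\mu}\big).$$
Fix $\theta$ with $|\theta-1|\le2s$. By Lemma 2(ii) and (K), the supremum of $|\theta^{1/3}f_I(\theta,u)-f_I(1,u)|$ over $u$ in a square of side $|I|$ has $L^p$ norm at most $Cp\,s^{1/48}$.

With probability tending to one, $\sup|h_L|\le\Lambda$. Take a union bound over the blocks of this and all coarser levels, and over squares covering $[-\Lambda,\Lambda]^2$. There are at most $\Lambda^C$ of these. The preceding estimate, Lemma 3 and Theorem 1 then show that the following hold with probability tending to one.

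* For every block, $f(\theta)=f_I(\theta,h_L|_{\partial I})$ satisfies
$$f(1)=\alpha\Lambda+O(\ln\Lambda),\qquad f(\theta)=\theta^{-1/3}f(1)+O(s^{1/50})\quad(\theta=1\pm s,\ 1\pm2s).$$
* The interpolant $\bar h$ of $h_L$ at the block endpoints has slope $O(\ln^2\Lambda)$. Indeed, each of the $O(\ln\Lambda)$ dyadic levels changes the slope by $O(\ln\Lambda)$.

Work on this event. Taylor expansion gives
$$\frac{f(1)-f(1+s)}s=D_*-\Big(\frac{2\alpha}9+o(1)\Big)s\Lambda,\qquad\frac{f(1-s)-f(1)}s=D_*+\Big(\frac{2\alpha}9+o(1)\Big)s\Lambda.\tag{21}$$
Let $g_I^\theta$ be a maximizer for $f(\theta)$, with $g_I^1=(h_L-\bar h)|_I$. Put $q(\theta)=D(g_I^\theta)/|I|$. For all $\theta'$,
$$f(\theta')\ge f(\theta)-(\theta'-\theta)\,q(\theta).\tag{22}$$
So $q(1)$ lies between the two quotients in (21). Since $D(h_L)=D(\bar h)+\sum_ID(g_I^1)$ and $s\Lambda=\Lambda^{0.499}$, the first assertion follows.

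Next, (21), (22) and the expansion of $f$ give
$$q(1+s)\le D_*-cs\Lambda,\qquad D_*+cs\Lambda\le q(1-s)\le C\Lambda,$$
$$f(1\pm s)\pm s\,q(1\pm s)\ge2f(1\pm s)-f(1\pm2s)=f(1)-o(1).$$
By the last line, every path $g=\bar h+\sum_Ig_I^{1\pm s}$, with arbitrary signs, satisfies $S(g)\ge A_L-o(1)$.

If all signs are $+$, then $D(g)<D_*$. If all signs are $-$, then $D(g)>D_*$. Changing one sign changes $D(g)$ by $O(\Lambda/K)=o(1)$. So some choice of signs gives $D_*-o(1)\le D(g)\le D_*$. Therefore
$$A_L+D_*-o(1)\le\max_{D(g)\le D_*}W(g)\le A_L+D_*.$$
By vertical scaling, the middle term has the law of $D_*^{1/4}W_L^*$. Theorem 1 gives $A_L-3D_*\to\beta+\mathcal A$, which completes the proof. ∎
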